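\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title{A short proof of the area and diameter gaps\\ for hyperbolic monotiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao and Wang showed that a geodesic $n$-gonal monotile of the hyperbolic
plane has diameter bounded below in terms of $n$, that on closed hyperbolic
surfaces the same is true of the area, and that both bounds are absolute
when at least three tiles meet at each vertex. We give one short proof of
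all four statements, including nonconvex tiles and tilings that are not
edge-to-edge. The angles are replaced by weights on the corners. A corner
count compares the total weight with the angle sum, and a single point
reflection shows that the least total weight cannot approach the Euclidean
angle sum from below. The proof uses only the Gauss--Bonnet formula, the
area of a disc and the Bolzano--Weierstrass theorem. A separate application
of Minkowski's theorem recovers the known explicit area constants and
slightly improves the diameter constants.
\end{abstract}

\section{Introduction}

Can the hyperbolic plane be tiled by congruent polygons that are as small
as we please? Liao and Wang~\cite{LW} proved that the diameter cannot tend
to zero if the number of sides is fixed, or if every vertex lies in at
least three tiles. On closed hyperbolic surfaces they proved the same for
the area. This note gives a simpler proof of both results.

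A tiling by congruent tiles is called \emph{monohedral}, and its tile is a
\emph{monotile}. If the symmetries of the tiling act transitively on the
tiles, the area is at least $\pi/42$ by Siegel's theorem~\cite{siegel}.
Without symmetry, convex monotiles of the plane can have arbitrarily small
area~\cite{margulis}. Nonconvex ones can even have arbitrarily small
diameter, by a construction of Zare that is carried out with geodesic sides
in~\cite[Section~7]{LW}. Those tiles have more and more sides, and some of
their vertices lie in only two tiles.

\subsection{The two main theorems}

The curvature is $-1$ throughout. A \emph{polygon} is an embedded closed
disc bounded by finitely many geodesic segments. Its \emph{corners} are the
boundary points with interior angle different from $\pi$, and an
\emph{$n$-gon} has $n$ corners. Angles may exceed $\pi$. A \emph{tiling} is
a covering by polygons with disjoint interiors; it need not be
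edge-to-edge. A \emph{vertex} is a point that is a corner of some tile.
Closed surfaces need not be orientable, and tiles on them are called
congruent, or convex, if their lifts to $\HH$ are.

\begin{definition}[\cite{LW}]
A tiling is \emph{vertex-proper} if each vertex lies in at least three tiles.
\end{definition}

The following are Theorems~1 and~2 of~\cite{LW}.

\begin{theorem}[Diameter in the plane]\label{thm:plane}
There are positive constants $d_n$, $n\ge3$, and $d_*$ such that, in every
monohedral tiling of $\HH$ by $n$-gons of diameter $D$,
\begin{enumerate}
\item $D>d_n$;
\item $D>d_*$ if the tiling is vertex-proper, and in particular if the
tiles are convex.
\end{enumerate}
\end{theorem}

\begin{theorem}[Area on closed surfaces]\label{thm:closed}
There are positive constants $c_n$, $n\ge3$, and $c_*$ such that, in every
finite monohedral tiling of any closed hyperbolic surface by $n$-gons of
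area $a$,
\begin{enumerate}
\item $a\ge c_n$;
\item $a\ge c_*$ if the tiling is vertex-proper, and in particular if the
tiles are convex.
\end{enumerate}
\end{theorem}

\subsection{Notation and proof mechanism}

Let $P$ be the tile, with area $a$ and diameter $D$. Number its corners
$1,\dots,n$, and transfer the numbering to each copy by any one congruence.
Let $2\pi x_i$ be the angle at corner $i$, so that $0<x_i<1$. Write
$\sigma(y)=y_1+\dots+y_n$ for $y\in\RR^n$, and put $L=(n-2)/2$. The
Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
 \sigma(x)=L-\frac a{2\pi}<L .
\end{equation}
For a finite set $K\subset\ZZ_{\ge0}^n\setminus\{0\}$, define
\[
 C(K)=\{y\in\RR_{\ge0}^n:\ q\cdot y\ge1\text{ for all }q\in K\},
 \qquad \mu(K)=\min_{y\in C(K)}\sigma(y).
\]
The minimum exists because $C(K)$ contains $(1,\dots,1)$ and the sublevel
sets of $\sigma$ on $C(K)$ are compact.

The vertices of a tiling determine such a set $K$, with $x\in C(K)$. We
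regard $y\in C(K)$ as a system of corner weights that is at least as heavy
as the true angles at every vertex. There are then three steps.
\begin{itemize}
\item Counting corners gives $\sigma(x)\le\mu(K)$ on a closed surface and
$\sigma(x)\le e^D\mu(K)$ in the plane. So a small tile has $\mu(K)$ just
below $L$.
\item For fixed $n$ this is impossible. If minimisers $y$ converged to a
point $u$ with $\sigma(u)=L$, then $2y-u$ would eventually beat $y$.
\item In a vertex-proper tiling, the constant weight $1/3$ gives
$\mu(K)\le n/3$, which settles all $n\ge7$.
\end{itemize}

\subsection{Related work and organisation}

The only earlier proofs known to us are those in~\cite{LW}, where the plane
theorem for fixed $n$ is proved twice. The first proof uses limiting
frequencies of vertex types, a tail estimate and a barycentre lemma. The
second uses linear programming duality to pass from a covering problem to a
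packing problem, which is treated by Higman's lemma or by an induction with
determinants. For large $n$, both proofs are completed by showing that the
dual graph is simple and estimating its growth. None of these steps is
needed here.

We do take three ideas from~\cite{LW}: the covering minimum $\mu$ and the
counting of corners in discs, both from its Section~4, and the finiteness
of vertex patterns for a limiting angle vector, from its short argument for
closed surfaces in Section~2.3. On closed surfaces, the weight $1/3$ is a
form of the familiar Euler count; see~\cite[Lemma~2]{LWWY}
and~\cite[Section~2.5]{LW}.

The statement of our gap lemma is also known. It follows
from~\cite[Lemmas~3 and~5]{LW}. Moreover, $\mu(K)$ is the log canonical
threshold of a monomial ideal by Howald's formula~\cite{howald}, and he
notes that such thresholds satisfy the ascending chain condition by a
theorem of Maclagan~\cite{maclagan}. We prove the lemma directly instead.
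Improving an extremal point by moving it away from a nearby point is an idea
of Hensley~\cite{hensley}; see also Pikhurko~\cite{pikhurko}.
Borisov~\cite{borisov} combines a similar step with a passage to the limit.
For the explicit constants we adapt the use of Minkowski's theorem by
Averkov~\cite[proof of Theorem~1.1]{averkov} and
Ambro~\cite[Section~4]{ambro}. We also use Soundararajan's comparison of
sums and products~\cite{sound}, with summation by parts as
in~\cite[Section~3]{LW}.

Section~\ref{sec:qualitative} contains the complete proof of both theorems.
Sections~\ref{sec:integer} and~\ref{sec:explicit} serve only to give
numerical values for the constants.

\section{Qualitative proofs}\label{sec:qualitative}

\subsection{Local finiteness and vertex types}\label{sec:types}

For a tiling of $\HH$, let $B(R)$ be the closed disc of radius $R$ about a
fixed point, and let $N(R)$ be the number of tiles contained in it. The disc
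has area $2\pi(\cosh R-1)\le\pi e^R$, so
\begin{equation}\label{eq:growth}
 N(R)\le\pi e^R/a .
\end{equation}
A tile meeting $B(R)$ lies in $B(R+D)$. Hence the tiling is locally finite.

In either setting, the tiles containing a vertex $w$ therefore form finitely
many sectors at $w$, one for each tile, with total angle $2\pi$. Each sector
is a corner or has angle $\pi$. At least one is a corner, so at most one has
angle $\pi$. Call $w$ a \emph{full} vertex if all its sectors are corners,
and a \emph{half} vertex otherwise.

Let $m_i(w)$ be the number of tiles whose $i$th corner is at $w$. Then
$m(w)\cdot x$ equals $1$ at a full vertex and $1/2$ at a half vertex. Define
the \emph{type} of $w$ to be $m(w)$ in the first case and $2m(w)$ in the
second, and let $K$ be the set of types that occur. Every $q\in K$ satisfies
$q\cdot x=1$. Thus $K$ is finite, $x\in C(K)$, and $\mu(K)<L$
by~\eqref{eq:GB}. Furthermore,
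\begin{equation}\label{eq:vertex}
 m(w)\cdot x\le m(w)\cdot y
 \qquad\text{for every vertex }w\text{ and every }y\in C(K).
\end{equation}

\subsection{Counting corners}

\begin{lemma}\label{lem:count}
Let $K$ be the set of types of a monohedral tiling by $n$-gons, and put
$\Delta=L-\mu(K)$. Then
\[
 a\ge2\pi\Delta\quad\text{on a closed surface},\qquad
 D>1-e^{-D}>\frac{2\Delta}{n-1}\quad\text{in the plane}.
\]
\end{lemma}

\begin{proof}
Choose $y\in C(K)$ with $\sigma(y)=\mu(K)$. On a closed surface with $f$
tiles, summing~\eqref{eq:vertex} over all vertices gives
$f\sigma(x)\le f\sigma(y)$. By~\eqref{eq:GB}, this says $a\ge2\pi\Delta$.

In the plane, sum~\eqref{eq:vertex} over the vertices in $B(R)$. The sum
includes every corner of every tile contained in $B(R)$, and includes only
corners of tiles contained in $B(R+D)$. Hence
\[
 \sigma(x)\,N(R)\le\sigma(y)\,N(R+D).
\]
Apply this for $R=D,2D,\dots,kD$. Since $N(D)\ge1$, we obtain
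from~\eqref{eq:growth} that
\[
 \sigma(x)^k\le\sigma(y)^k\,\pi e^{(k+1)D}/a .
\]
Taking $k$th roots and letting $k\to\infty$ gives $\sigma(x)\le e^D\mu(K)$.
A tile lies in a disc of radius $D$, so $\sigma(x)\ge L-(\cosh D-1)$
by~\eqref{eq:GB}. With $s=1-e^{-D}\in(0,1)$, it follows that
\[
 \Delta\le L-e^{-D}\bigl(L-(\cosh D-1)\bigr)
 =Ls+\frac{s^2}2<\frac{n-1}2\,s .\qedhere
\]
\end{proof}

\subsection{The integer gap by reflection}

\begin{lemma}\label{lem:gap}
For each $n\ge3$ there is $\gamma_n>0$ such that every finite set
$K\subset\ZZ_{\ge0}^n\setminus\{0\}$ with $\mu(K)<L$ satisfies
$\mu(K)\le L-\gamma_n$.
\end{lemma}

\begin{proof}
Otherwise there are sets $K_j$ with $\mu(K_j)<L$ and $\mu(K_j)\to L$. Choose
minimisers $y^{(j)}\in C(K_j)$. They are bounded, so we may assume that
$y^{(j)}\to u$, where $u\in\RR_{\ge0}^n$ and $\sigma(u)=L$.

As $q$ ranges over $\ZZ_{\ge0}^n$, the number $q\cdot u$ takes only finitely
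many values in $[0,2]$: the entries $q_i$ with $u_i>0$ are then bounded, and
the others contribute nothing. Choose $\lambda\in(0,1)$ such that no value
lies in the open interval $(1,1/\lambda)$.

Reflect $u$ in $y^{(j)}$, that is, put
\[
 z=2y^{(j)}-u .
\]
For large $j$ we have $z_i\ge\lambda u_i$ for every $i$. This follows from
$y^{(j)}_i\to u_i$ if $u_i>0$, and from $y^{(j)}_i\ge0$ if $u_i=0$. Fix such
a $j$, and let $q\in K_j$.
\begin{itemize}
\item If $q\cdot u\le1$, then $q\cdot z=2q\cdot y^{(j)}-q\cdot u\ge2-1=1$.
\item If $q\cdot u>1$, then $q\cdot u\ge1/\lambda$, so
$q\cdot z\ge\lambda\,q\cdot u\ge1$.
\end{itemize}
Thus $z\in C(K_j)$. But $\sigma(z)=2\mu(K_j)-L<\mu(K_j)$, a contradiction.
\end{proof}

\subsection{Fixed side counts and vertex-proper tilings}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:plane} and~\ref{thm:closed}]
The set of types of a tiling has $\mu(K)<L$, so $\Delta\ge\gamma_n$ by
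Lemma~\ref{lem:gap}. Lemma~\ref{lem:count} now gives $D>2\gamma_n/(n-1)$ in
the plane and $a\ge2\pi\gamma_n$ on a closed surface. This is part~1 of both
theorems.

In a vertex-proper tiling there are at least three corners at a full vertex
and at least two at a half vertex. So every type has $\sigma(q)\ge3$, and
$(\frac13,\dots,\frac13)\in C(K)$. Hence $\Delta\ge L-n/3=(n-6)/6$. For
$n\ge7$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:large}
 D>\frac{n-6}{3(n-1)}\ge\frac1{18}\quad\text{in the plane},\qquad
 a\ge\frac{\pi(n-6)}3\ge\frac\pi3\quad\text{on a closed surface}.
\end{equation}
Part~1 covers the four remaining values $3\le n\le6$, and part~2 follows.
Finally, a tiling by convex polygons is vertex-proper: the sectors at a
vertex have angles at most $\pi$, one of them less than $\pi$, so there are
at least three.
\end{proof}

\section{An explicit integer gap}\label{sec:integer}

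To compute $\gamma_n$, we replace the limit point $u$ by a rational point.
It is supplied by Minkowski's theorem~\cite{GL}: \emph{a bounded convex
subset of $\RR^d$ that is symmetric about the origin and has volume greater
than $2^d$ contains a nonzero point of $\ZZ^d$.} Put
\[
 b_0=1,\qquad b_{j+1}=b_j(b_j+1),
\]
so that the sequence begins $1,2,6,42,1806,3263442$.

\begin{lemma}\label{lem:explicit}
The largest constant for which Lemma~\ref{lem:gap} holds is
$\gamma_n=1/b_{\lceil n/2\rceil+2}$.
\end{lemma}

\begin{proof}
\emph{(I) The extremal vector.}
Write $L=h+\kappa$, where $h\ge0$ is an integer, $\kappa=1$ for even $n$,
and $\kappa=1/2$ for odd $n$. Define $v_1,\dots,v_n>0$ and the remainders
$t_k=L-(v_1+\dots+v_k)$ by
\[
 v_k=1\quad(k\le h),\qquad v_k=\frac{t_{k-1}}{1+t_{k-1}}\quad(h<k\le n).
\]
Then $t_h=\kappa$, and $t_k=t_{k-1}v_k$ for $k>h$. Hence
\begin{equation}\label{eq:greedy}
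 t_k=\kappa\,v_1\cdots v_k\qquad(h\le k\le n).
\end{equation}
For $k>h$ we have $1/v_k=1/t_{k-1}+1$. So $1/t_h,\dots,1/t_n$ are
consecutive terms of $(b_j)$, starting at $b_0$ for even $n$ and at $b_1$
for odd $n$. This gives $t_n=1/b_{\lceil n/2\rceil+2}$. Each $1/v_k$ is an
integer, and the constraints $y_k/v_k\ge1$ have minimum $\sigma(v)=L-t_n$.
Thus no constant larger than $t_n$ is possible.

\medskip\noindent
\emph{(II) A product inequality.}
Suppose that $L-t_n<\mu(K)<L$, and let $y\in C(K)$ be a minimiser. A
coordinate exceeding $1$ could be lowered to $1$ without leaving $C(K)$.
After reordering the coordinates, we therefore have
$1\ge y_1\ge\dots\ge y_n$.

Put $S_j=\sum_{i\le j}(y_i-v_i)$. Since $S_n>0$, there is a least $k$ with
$S_k>0$. Then $k>h$ and $y_k>v_k>0$. The inequality $\log t\ge1-1/t$ and
summation by parts give
\[
 \sum_{i\le k}\log\frac{y_i}{v_i}\ge\sum_{i\le k}\frac{y_i-v_i}{y_i}
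 =\frac{S_k}{y_k}+\sum_{j<k}S_j\Bigl(\frac1{y_j}-\frac1{y_{j+1}}\Bigr)>0,
\]
because both factors in each term of the last sum are nonpositive. Set
$\tau=L-(y_1+\dots+y_k)=t_k-S_k$. By~\eqref{eq:greedy} and $\sigma(y)<L$,
\begin{equation}\label{eq:product}
 0<\tau<\kappa\,v_1\cdots v_k<\kappa\,y_1\cdots y_k .
\end{equation}

\medskip\noindent
\emph{(III) An improving direction.}
Consider the points $(M,p_1,\dots,p_k)\in\RR^{k+1}$ with
\[
 |My_i-p_i|<y_i\quad(1\le i\le k),\qquad |ML-p_1-\dots-p_k|<\kappa .
\]
The last linear form minus the sum of the others is $M\tau$, so the $k+1$
forms have determinant $\pm\tau$. The region thus has volume
$2^{k+1}\kappa\,y_1\cdots y_k/\tau$, which exceeds $2^{k+1}$
by~\eqref{eq:product}. Take a nonzero integer point in it. If $M=0$, then
$|p_i|<1$ for all $i$, which is impossible. Changing signs, we may assume
$M\ge1$. The number $ML-p_1-\dots-p_k$ lies in $\kappa\ZZ$, so it is zero.

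Put $p_i=0$ for $i>k$, and let $g=My-p$. Then $\sigma(g)=M(\mu(K)-L)<0$.
Also $g_i\ge-y_i$ for all $i$, strictly when $y_i>0$. If $q\in K$ satisfies
$q\cdot y=1$, then $q\cdot g=M-q\cdot p$ is an integer greater than
$-q\cdot y=-1$, so $q\cdot g\ge0$. The finitely many other $q\in K$ satisfy
$q\cdot y>1$. Hence $y+\varepsilon g\in C(K)$ for small $\varepsilon>0$,
contrary to the minimality of $\sigma(y)$.
\end{proof}

\section{Explicit area and diameter bounds}\label{sec:explicit}

\begin{theorem}\label{thm:explicit}
With $\gamma_n=1/b_{\lceil n/2\rceil+2}$, Theorems~\ref{thm:plane}
and~\ref{thm:closed} hold for
\[
 d_n=-\log\Bigl(1-\frac{2\gamma_n}{n-1}\Bigr),\qquad
 d_*=\log\frac{8158605}{8158604},\qquad
 c_n=2\pi\gamma_n,\qquad c_*=\frac\pi{1631721}.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:count} and~\ref{lem:explicit} give $d_n$ and $c_n$. For
$3\le n\le6$, the least of these are $d_6=d_*$ and $c_6=c_*$. For
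vertex-proper tilings with $n\ge7$, the bounds~\eqref{eq:large} are larger.
\end{proof}

The constant called $\varepsilon_n$ in~\cite{LW} equals $2\gamma_n$, so the
area bounds agree with those obtained there. The diameter bound
of~\cite{LW} has $2(n-2)$ in place of our $n-1$. The gain comes from the
factor $e^D$ in the proof of Lemma~\ref{lem:count}, which replaces $e^{2D}$.

\begin{center}
\begin{tabular}{@{}cccc@{}}
\toprule
$n$ & $c_n$ & $1-e^{-d_n}$ here & $1-e^{-d_n}$ in~\cite{LW}\\
\midrule
3 & $\pi/903$ & $1/1806$ & $1/1806$\\
4 & $\pi/903$ & $1/2709$ & $1/3612$\\
5 & $\pi/1631721$ & $1/6526884$ & $1/9790326$\\
6 & $\pi/1631721$ & $1/8158605$ & $1/13053768$\\
\bottomrule
\end{tabular}
\end{center}

Lemma~\ref{lem:explicit} is sharp as a statement about integer vectors, but
we do not claim that the resulting bounds for tilings are sharp. For
vertex-proper plane tilings with $n\ge7$, the dual graph argument
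of~\cite[Proposition~2]{LW} gives $D\ge\log\frac{n-3}3$. That auxiliary
estimate is stronger than the one in~\eqref{eq:large}, and we have not
reproved it, since neither main theorem requires it.

\end{document}
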